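# Approximating Persistent Homology in Euclidean Space at Nearly Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Čech filtration of $n$ points in $\mathbb R^d$ has $(1+\epsilon)$-approximations of size linear in $n$, but the best previous bounds allow about $\epsilon^{-d}$ simplices per point even at a single scale. We show that the optimal exponent of $1/\epsilon$ is
$$d/2-\sqrt d+O\big(d^{1/4}\sqrt{\log d}\big).$$
The upper bound comes from an explicit filtration, and it more than halves the previous exponent in every dimension $d\ge3$. Its correctness follows from a sandwich theorem that compares two functions only near their critical points. Its size is controlled by an entropy bound on the almost critical points of a distance function. Explicit point clouds give the lower bound.

## 1 Introduction

Persistent homology describes a point cloud through the holes that open and close as balls grow around its points. The Čech filtration records this process exactly, but it is usually too large to store. Even the equivalent alpha filtration can have on the order of $n^{\lceil d/2\rceil}$ simplices.

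Botnan and Spreemann [5] proved a sandwich theorem for sequences of covers. From it they obtained a $(1+\epsilon)$-approximation of the Čech persistence module with $n\epsilon^{-O(dp)}$ simplices of dimension $p$ at each scale. They also found that this complex often became too large in practice. Since the dependence on $n$ is optimal, the remaining question is how the size must depend on $\epsilon$.

Two observations suggest that much can be saved. Homology changes only at critical points of the distance function, so accuracy elsewhere is wasted. Moreover, after a suitable smoothing, a mesh of width $\sqrt\epsilon$ already has error $\epsilon$. We build a filtration on these observations and show that little more can be gained.

### 1.1 Contributions

For $d\geq3$ put
$$\kappa_d=\min\Big\{(d-1)\Big(1-\frac1{\lceil d/2\rceil}\Big),\ \ d-2\sqrt d+5d^{1/4}\sqrt{\ln d}+5\Big\}.$$
Our main result, Theorem 12, gives every set of $n$ points in $\mathbb R^d$ a filtration that $(1+\epsilon)$-approximates its Čech filtration and has
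$$O\big(n\,\epsilon^{-\kappa_d/2}\log(1/\epsilon)\big)$$
simplices. This counts all dimensions and all scales together, and the constant depends only on $d$.

Conversely, some point clouds force $\Omega\big(n\,\epsilon^{-(d+1-\lceil2\sqrt d\rceil)/2}\big)$ simplices in every approximation (Proposition 13). In $\mathbb R^3$, a separate example forces $\Omega(n\epsilon^{-1/3})$ (Proposition 14). The exponents of $1/\epsilon$ compare as follows.

| Dimension | Previous bound, per scale [9] | New upper bound | New lower bound |
|---|---|---|---|
| $3$ | $3$ | $1/2$ | $1/3$ |
| $4$ | $4$ | $3/4$ | $1/2$ |
| $d\to\infty$ | $d$ | $d/2-(1-o(1))\sqrt d$ | $d/2-\sqrt d$ |

### 1.2 Outline

Section 2 collects notation and standard facts. Section 3 proves the sandwich theorem and introduces the flow to which it is applied. Section 4 counts almost critical points, and Section 5 constructs the filtration and bounds its size. The lower bounds are in Section 6.

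### 1.3 Related work

Linear-size approximations were introduced by Sheehy [22] for the Vietoris–Rips filtration and developed for simplicial maps by Dey *et al.* [11]. Versions for the Čech and Delaunay filtrations appear in [5, 6, 17, 23], and Hudson *et al.* [15] use meshes with added vertices. The best dependence on $\epsilon$ known to us is that of Choudhary *et al.* [9], who use $O(n\epsilon^{-d})$ simplices per scale and $n\epsilon^{-O(d)}$ in total.

Earlier lower bounds concern growing dimension [10] or general metric spaces [19]. Like ours, they count persistent classes. Edelsbrunner *et al.* [13] bound persistent Betti numbers linearly in $n$ and raise the question of the dependence on $\epsilon$. Our examples adapt the orthogonal and linked circles of Edelsbrunner and Pach [14].

Several of our tools are borrowed. The smoothing is a Moreau envelope [21], used in the manner of Lasry and Lions [18]. Its level sets are essentially Edelsbrunner's skin surfaces [12]. Almost critical points were studied by Chazal *et al.* [8]. Lemmas 3 and 5 adapt cap covering and polarity arguments from convex approximation [1, 2]. The mesh is a balanced quadtree [4], and charging to a greedy permutation is as in [6]. A second-order gain already occurs in the factor $\sqrt{1+\epsilon^2/2}$ for coarsened covers in [5].

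## 2 Background material

We fix $d\ge3$. The symbols $O$, $\lesssim$ and $\asymp$ hide constants depending only on $d$. Balls are closed, homology has coefficients in $\mathbb Z_2$, and $P\subset\mathbb R^d$ is finite with at least two points.

### 2.1 Filtrations and approximations

A **filtration** is an increasing family $(K_\alpha)_{\alpha\ge0}$ of subcomplexes of a finite simplicial complex. Its **size** is the total number of simplices. The **Čech complex** $\mathcal C(P;\alpha)$ consists of the nonempty subsets of $P$ that fit in a ball of radius $\alpha$.

Persistence modules $U,V$ are **$c$-approximate** if there are natural maps $U(\alpha)\to V(c\alpha)$ and $V(\alpha)\to U(c\alpha)$ whose composites are the structure maps. For filtrations we require this of homology in every degree. By stability [7], the bars $[b,b')$ of $U$ with $b'>c^2b$ then inject into the bars of $V$.

We use the functorial nerve theorem [3]: for a finite family of growing compact convex sets, the union and the nerve have isomorphic persistent homology.

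### 2.2 Convexity and entropy

Let $d_P(x)$ be the distance from $x$ to $P$, and let $N(x)$ be the set of nearest points. Put
$$f(x)=\max_{p\in P}\big(\langle x,p\rangle-\tfrac12|p|^2\big)=\tfrac12\big(|x|^2-d_P(x)^2\big),\qquad b_p(x)=f(x)-\langle x,p\rangle+\tfrac12|p|^2 .$$
The function $f$ is convex, with subdifferential $\partial f(x)=\operatorname{conv}N(x)$. In particular $\partial f$ is **monotone**: $\langle x-x',y-y'\rangle\ge0$ whenever $y\in\partial f(x)$ and $y'\in\partial f(x')$. Each $b_p$ is convex and nonnegative, and it vanishes exactly where $p\in N(x)$. Also,
$$b_q(x')-b_q(x)=f(x')-f(x)+\langle q,x-x'\rangle. \tag{1}$$

By the upper bound theorem [20], there are $O(|P|^{\lceil d/2\rceil})$ distinct sets $N(x)$. By John's theorem [16], a convex body $D\subset\mathbb R^k$ contains an ellipsoid $E$ with $D\subseteq kE$, where the dilation is about the center of $E$. Consequently, in $\mathbb R^d$ the polar body $(D-D)^\circ$ has volume $\gtrsim1/\operatorname{vol}D$.

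We write $H$ for Shannon entropy. Besides the chain rule, we use Gibbs' inequality: if positive numbers $v_w$ satisfy $\sum_w v_w\le C$, then $H(W)\le\mathbb E\log(C/v_W)$.

## 3 Persistent homology along a flow

Define
$$h(z)=\max_{x\in\mathbb R^d}\big(d_P(x)^2-2|x-z|^2\big).$$
Let $\ell(z)$ be the distance from $z$ to its second nearest point of $P$. This function is positive and 1-Lipschitz. The balls $B_p=B(p,\ell(p)/4)$, $p\in P$, are disjoint.

**Lemma 1.** *The maximizer $x=x(z)$ is unique, and $y=2z-x$ lies in $\operatorname{conv}N(x)$. Moreover:*

1. *$\nabla h(z)=4(x-z)=4(z-y)$, and $\nabla h$ is 4-Lipschitz.*
2. *$\langle\nabla h(z),z-p\rangle\ge|\nabla h(z)|^2/4$ for $p\in N(z)$. In particular $|x-z|\le d_P(z)$.*
3. *$d_P\le\sqrt h\le d_P+|\nabla h|/4$.*
4. *$h(z)=2|z-p|^2$ on $B_p$.*

*Proof.* We have
$$h(z)=2|z|^2-2\min_x\big(f(x)+\tfrac12|x-2z|^2\big).$$
The minimizer is unique and is characterized by $2z-x\in\partial f(x)$. The Moreau envelope $w\mapsto\min_x(f(x)+\frac12|x-w|^2)$ has gradient $w-x$ [21], which gives the formula for $\nabla h$. For two points $z,z'$, monotonicity gives
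$$|(x-x')-(y-y')|\le|(x-x')+(y-y')|=2|z-z'|.$$
Since $\nabla h=2(x-y)$, part 1 follows.

Monotonicity also gives $\langle p-y,z-x\rangle\ge0$. As $z-x=y-z$, this says $\langle p-z,y-z\rangle\ge|y-z|^2$, which is part 2. Part 3 follows from $d_P(z)^2\le h(z)\le d_P(x)^2$. Finally, if $z\in B_p$ then $p\in N(2z-p)$, so $x=2z-p$. ∎

Let $\varphi_t$ be the flow of $-\nabla h$. Neither $h$ nor $d_P$ increases along it, the latter by part 2. Its equation is $\dot z=4(y-z)$ with $y\in\operatorname{conv}P$, so it maps every closed convex set containing $P$ into itself. On $B_p$ it moves radially towards $p$.

### 3.1 A sandwich theorem for flows

The sandwich theorem of [5] asks for inclusions between spaces. When a flow is available, a comparison at one point of each trajectory is enough.

**Theorem 2.** *Let $(\varphi_t)_{t\ge0}$ be a continuous semiflow on a space $\Omega$, let $u,v:\Omega\to[0,\infty)$ be any functions, and let $c\ge1$. Suppose that*

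*(a) $u\circ\varphi_t\le cu$ and $v\circ\varphi_t\le cv$ for all $t\geq0$;*

*(b) for some $T$, every trajectory passes within time $T$ through a point where $u\le cv$ and $v\le cu$.*

*Then the sublevel set persistence modules of $u$ and $v$ are $c^3$-approximate.*

*Proof.* Given $z$, choose a time $t\le T$ as in (b). Then
$$v(\varphi_Tz)\le cv(\varphi_tz)\le c^2u(\varphi_tz)\le c^3u(z).$$
So $\varphi_T$ maps $\{u\le\alpha\}$ into $\{v\le c^3\alpha\}$, and likewise with $u,v$ exchanged. These maps commute with inclusions. By (a), their composite $\varphi_{2T}$ is homotopic to the inclusion through the maps $\varphi_t$, $0\le t\le 2T$. ∎

## 4 Counting almost critical points

Call $x$ **$\delta$-critical** if it lies within distance $\delta$ of $\operatorname{conv}N(x)$. By Lemma 1, the point $x(z)$ is $\frac12|\nabla h(z)|$-critical.

Throughout this section, $P\subset B(0,1)$ has $m$ points and $0<\delta\le1/100$. We let $Z$ be a nonempty set of $\delta$-critical points with pairwise distances at least $4\delta$. Thus $Z\subset B(0,1+\delta)$ and $|Z|\lesssim\delta^{-d}$.

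For $x\in Z$ choose $p_0(x)\in N(x)$. For $i=1,\dots,d$, choose $p_i(x)\in N(x)$ farthest from the affine hull of its predecessors, and call that distance $\lambda_i(x)$. Repetitions are allowed. Then $2\ge\lambda_1\ge\dots\ge\lambda_d\ge\lambda_{d+1}:=0$.

We exploit a tradeoff. If many $\lambda_i(x)$ are large, then $x$ takes up much volume. If few are large, then a few points of $P$ determine $x$.

### 4.1 Three geometric lemmas

Let $T_x$ be the set of barycenters $\sum_q\mu_q q$ of probability vectors $\mu$ on $P$ with $\sum_q\mu_qb_q(x)\le\delta^2$. It is convex and contains $N(x)$. Put
$$D_x=T_x+B(0,\delta),\qquad M_x=\delta^2(D_x-D_x)^\circ\subseteq B(0,\delta).$$

**Lemma 3.** *We have $\sum_{x\in Z}\operatorname{vol}D_x\lesssim1$. For each $x\in Z$,*
$$\operatorname{vol}D_x\gtrsim\prod_{i=1}^d\max(\lambda_i(x),\delta),\qquad \operatorname{vol}M_x\gtrsim\frac{\delta^{2d}}{\operatorname{vol}D_x},$$
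*and $b_p\le\delta^2$ on $x+M_x$ for all $p\in N(x)$.*

*Proof.* Let $y\in T_x$ and $y'\in T_{x'}$ with $x\ne x'$. Average (1) over the two probability vectors and subtract. This gives $\langle y-y',x-x'\rangle\ge-2\delta^2$, so $|(x+y)-(x'+y')|^2\ge12\delta^2$. The sets $x+D_x$ are therefore disjoint, and they lie in $B(0,3)$.

Suppose exactly $j$ of the $\lambda_i$ exceed $\delta$. Then $D_x$ contains the product of the simplex $p_0\cdots p_j$ with an orthogonal $(d-j)$-ball of radius $\delta$. This bounds $\operatorname{vol}D_x$, and John's theorem bounds $\operatorname{vol}M_x$.

Finally let $w\in M_x$, $p\in N(x)$ and $q\in P$. With $\mu=\delta^2/(b_q(x)+\delta^2)$, both $p$ and $p+\mu(q-p)$ lie in $T_x$. Hence $\langle q-p,w\rangle\le b_q(x)+\delta^2$, and
$$b_p(x+w)=\max_q\big(\langle q-p,w\rangle-b_q(x)\big)\le\delta^2 .\qquad∎$$

**Lemma 4.** *Let $x,x'\in Z$, $1\le j\le d+1$ and $\rho\ge\delta$, with $\lambda_j(x),\lambda_j(x')\lesssim\rho$. If $b_{p_i(x)}(x')\lesssim\delta^2$ and $b_{p_i(x')}(x)\lesssim\delta^2$ for all $i<j$, then $|x-x'|\lesssim\rho$.*

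*Proof.* Write $p_i=p_i(x)$. Apply Gram–Schmidt to those $p_i-p_0$ with $0<i<j$ and $\lambda_i>0$, obtaining unit vectors $e_i$. Every $q\in N(x)$ satisfies $|\langle q-p_0,e_i\rangle|\le\lambda_i$, with equality for $q=p_i$. The coefficients of the projection of $q-p_0$ in the basis $p_i-p_0$ therefore solve a unitriangular system whose entries and right-hand sides are bounded by 1.

Taking convex combinations, we see that $x$ lies within $O(\rho)$ of an affine combination of $p_0,\dots,p_{j-1}$ with coefficients $O(1)$.

The affine function $\Phi(q)=f(x')-f(x)+\langle q,x-x'\rangle$ is $O(\delta^2)$ at these $p_i$, by (1). Hence $|\Phi(x)|\lesssim\delta^2+\rho|x-x'|$. By symmetry the same bound holds for $|\Phi(x')|$. Since $\Phi(x)-\Phi(x')=|x-x'|^2$, the claim follows. ∎

A **contact tuple** is a tuple $S$ of between 1 and $d+1$ points from some $N(x)$, $x\in Z$. Let $b_S$ be the mean of the $b_p$, $p\in S$. Then $a_S=f-b_S$ is affine. Put $C_0=4(d+2)$.

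**Lemma 5.** *There is a family $\mathcal W$ of contact tuples, and an assignment $S\mapsto W(S)\in\mathcal W$, such that on $B(0,3)$*
$$b_{W(S)}\le C_0(b_S+\delta^2),\qquad b_S\le C_0(b_{W(S)}+\delta^2).$$
*Moreover, the convex bodies $V_W=\{z\in B(0,3): b_W(z)\le2C_0\delta^2\}$ satisfy $\sum_{W\in\mathcal W}\operatorname{vol}V_W\lesssim1$.*

*Proof.* Consider the convex caps
$$F_S=\{(z,t):z\in B(0,3),\ f(z)\le t\le a_S(z)+2\delta^2\}\subset\mathbb R^{d+1},$$
with John ellipsoids $E_S$. Take a maximal family $\mathcal W$ for which the ellipsoids $\frac12E_W$ are disjoint. Choose $W=W(S)$ so that $\frac12E_W$ meets $\frac12E_S$.

The affine function $\Psi(z,t)=t-a_W(z)$ is nonnegative on $E_S$ and at most $2\delta^2$ somewhere in $\frac12E_S$. It is therefore at most $4\delta^2$ at the center of $E_S$, and at most $C_0\delta^2$ on $F_S\subseteq(d+1)E_S$.

Let $x\in Z$ satisfy $b_S(x)=0$. For $z\in B(0,3)$ put $\mu=\delta^2/(b_S(z)+\delta^2)$. The point $(1-\mu)(x,f(x))+\mu(z,f(z))$ lies in $F_S$, and $\Psi\ge\mu b_W(z)$ there. This proves the first inequality, and the second is symmetric.

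Shrinking $V_W$ towards a zero of $b_W$ shows that
$$\operatorname{vol}V_W\lesssim\operatorname{vol}\{z\in B(0,3):b_W(z)\le\delta^2\}\le\delta^{-2}\operatorname{vol}F_W\lesssim\delta^{-2}\operatorname{vol}\tfrac12E_W .$$
The disjoint ellipsoids lie in the layer $f(z)\le t\le f(z)+2\delta^2$ over $B(0,3)$, whose volume is $O(\delta^2)$. ∎

### 4.2 An entropy bound

In this subsection $\log$ and $H$ are taken to base $1/\delta$. The terms $o(1)$ tend to zero with $\delta$, uniformly in $P$ and $Z$.

Let $X$ be uniform on $Z$, and define $R$ by $H(X)=d-R$. Then $R\ge-o(1)$. Lemma 3 and Jensen's inequality give
$$\mathbb E\log\operatorname{vol}D_X\le R-d+o(1). \tag{2}$$
For $t\in[0,1]$, let $X_t$ be the cell containing $X$ in a cubical grid of side $\delta^t$. The next lemma says that the information in a contact tuple cannot be concentrated at fine scales.

**Lemma 6.** *Choose a contact tuple $S(x)$ from $N(x)$ for each $x\in Z$, and let $W=W(S(X))$. Then*
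$$H(W\mid X_t)\le(1-t)H(W)+2R+o(1).$$

*Proof.* We omit the $o(1)$ terms. Write the semiaxes of the John ellipsoid of $V_W$ as $3\delta^{s_1},\dots,3\delta^{s_d}$, where the $s_i\ge0$ depend on $W$. Lemma 5 and Gibbs' inequality give $H(W)\le\mathbb E\sum s_i$.

By Lemmas 3 and 5, the set $X+M_X$ lies in $V_W\cap B(X,\delta)$, which has volume $O(\prod\delta^{\max(s_i,1)})$. Lemma 3 and (2) now give $\mathbb E\sum\max(s_i,1)\le d+R$. Since $\min(s,1)=s+1-\max(s,1)$,
$$\mathbb E\sum\min(s_i,1)\ge H(W)-R .$$

The body $V_W$ contains $X$ and meets $O(\prod\max(1,\delta^{s_i-t}))$ grid cells. Using $\min(s,t)\ge t\min(s,1)$, we get
$$H(X_t\mid W)\le dt-\mathbb E\sum\min(s_i,t)\le dt-tH(W)+tR .$$
A cell contains $O(\delta^{-d(1-t)})$ points of $Z$, so $H(X_t)\ge dt-R$. Substitute both bounds into $H(W\mid X_t)=H(W)+H(X_t\mid W)-H(X_t)$. ∎

**Theorem 7.** *If $d_P\ge1/40$ on $Z$, then $|Z|\lesssim m\,\delta^{-\kappa_d}$.*

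*Proof.* We treat the two terms defining $\kappa_d$ in turn.

**First term.** Each $x\in Z$ is within $\delta$ of $\operatorname{conv}N(x)$, so $\lambda_1(x)\ge d_P(x)-\delta\gtrsim1$. Lemma 3 then gives $|Z|\lesssim\delta^{-(d-1)}$.

The projection of $x$ onto the affine hull of $N(x)$ is the circumcenter of $N(x)$, and it lies within $\delta$ of $x$. So $N(x)$ determines $x\in Z$, and $|Z|\lesssim m^k$ with $k=\lceil d/2\rceil$. A weighted geometric mean of the two bounds gives $|Z|\lesssim m\delta^{-(d-1)(1-1/k)}$.

**Second term.** We may assume that $\delta$ is small and that $A:=\log m\le d$, since otherwise $|Z|\lesssim\delta^{-d}$ suffices. For $1\le i\le d$, round $\min(1,\max(\lambda_i(x),\delta))$ down to a number of the form $2^k\delta$, and write the result as $\delta^{1-u_i}$. There are $O(\ln^d(1/\delta))$ possible patterns. Keeping only the most frequent one changes $\log|Z|$ by $o(1)$.

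We may therefore assume that
$$1=:u_0\ge u_1\ge\dots\ge u_d\ge u_{d+1}:=0$$
do not depend on $x$. By Lemma 3 and (2),
$$\sum_{i=0}^du_i\le R+1+o(1). \tag{3}$$

Put $\theta=d^{-1/4}\sqrt{\ln d}\le1$ and $G=\lceil2\ln d/\theta\rceil$, so that $(1+\theta)^{-G}\le1/d$. For $k=1,\dots,G$, let $I_k$ be the block of indices $i$ with
$$(1+\theta)^{-k}<u_i\le(1+\theta)^{1-k}.$$
Discard the empty blocks. Let $W_k$ be the member of $\mathcal W$ assigned to the tuple $(p_i(X))_{i\in I_k}$. It takes at most $m^{|I_k|}$ values, so $H(W_k)\le|I_k|A$.

Let $j$ be the first index of $I_k$, and put $t=1-u_j$. Suppose $j\geq1$ and that $x,x'$ give the same values of the earlier variables $W_{<k}$. By Lemma 5 and the nonnegativity of each $b_p$, the hypotheses of Lemma 4 hold with $\rho=\delta^t$. Hence $|x-x'|\lesssim\delta^t$, and $H(X_t\mid W_{<k})=o(1)$. This conclusion also holds for $j=0$, where $t=0$.

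Lemma 6 now yields
$$H(W_k\mid W_{<k})\le H(W_k\mid X_t)+o(1)\le u_j|I_k|A+2R+o(1),$$
and $u_j|I_k|\le(1+\theta)\sum_{i\in I_k}u_i$.

Next let $j$ be the first index that lies in no block. By the same argument, all the $W_k$ together determine $X$ to within $O(\delta^{1-u_j})$. The remaining entropy of $X$ is thus at most $du_j+o(1)\le1+o(1)$. The chain rule and (3) give
$$d-R\le(1+\theta)A(R+1)+2GR+1+o(1),$$
and therefore
$$d\le(1+\theta)(R+1)(A+2G+1)+o(1).$$
By the inequality of arithmetic and geometric means,
$$R+A+2G+2\ge2\sqrt{d/(1+\theta)}-o(1)\ge(2-\theta)\sqrt d-o(1).$$
Inserting the values of $\theta$ and $G$, we obtain
$$\log(|Z|/m)=d-R-A\le d-2\sqrt d+5d^{1/4}\sqrt{\ln d}+4+o(1).$$
For small $\delta$ the error term is at most 1. ∎

## 5 Approximating the Čech filtration

Let $0<\epsilon\le1/16$ and $\delta=\sqrt\epsilon$. Let $\Omega$ be a cube of side $4\operatorname{diam}P$ centered at a point of $P$, and put $\Omega'=\Omega\setminus\bigcup_pB_p$. For $z\in\Omega'$ and $p\in N(z)$ we have $\ell(p)<4d_P(z)$, so
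$$d_P\le\ell\le5d_P\quad\text{on }\Omega'. \tag{4}$$

### 5.1 An adaptive mesh

The width of the mesh follows the positive 5-Lipschitz function
$$s=|\nabla h|+\delta\ell .$$

**Lemma 8.** *There is a triangulation of $\Omega$ with $O(\int_\Omega s^{-d})$ simplices that has the following property. Let $g$ be the piecewise linear interpolant of $h$. For every $d$-simplex $\sigma$ and every $z\in\sigma$,*
$$\operatorname{diam}\sigma\le s(z)/50,\qquad|g(z)-h(z)|\le10^{-4}s(z)^2,\qquad|\nabla(g|_\sigma)-\nabla h(z)|\le s(z)/2 .$$

*Proof.* Let $\gamma\le1/100$. Starting from $\Omega$, split a cube into $2^d$ equal cubes whenever its diameter exceeds $\gamma$ times the value of $s$ at its center. The cube $\Omega$ is split, because $s\le5\operatorname{diam}\Omega$. Applying the Lipschitz bound to a leaf $Q$ and to its parent gives
$$0.4\gamma s(z)\le\operatorname{diam}Q\le1.1\gamma s(z)\qquad(z\in Q).$$
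So there are $O(\gamma^{-d}\int s^{-d})$ leaves, and the sides of touching leaves differ by a factor of at most 2.

Call a face of a leaf minimal if it properly contains no leaf face of the same dimension. The relative interiors of the minimal faces partition $\Omega$. In order of increasing dimension, triangulate each minimal face by coning its boundary from its center. After a leaf is rescaled to $[0,1]^d$, all vertices in it lie in $\frac14\mathbb Z^d$. Each leaf therefore contains $O(1)$ simplices, and each $d$-simplex has inradius $\gtrsim$ its diameter, independently of $\gamma$.

Let $\sigma\ni z$ have diameter $t$. The first-order Taylor polynomial of $h$ at $z$ differs from $h$ by at most $2t^2$ at the vertices of $\sigma$. It thus differs from $g$ by at most $2t^2$ on all of $\sigma$. Hence $|g(z)-h(z)|\le2t^2$ and $|\nabla(g|_\sigma)-\nabla h(z)|\lesssim t$. Now take $\gamma$ small enough in terms of $d$. ∎

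Components must be born at scale zero, which requires a correction near $P$. Put
$$B_p'=B(p,\ell(p)/10),\qquad G_p=\{z\in B_p:g(z)\le\ell(p)^2/32\}.$$
On $B_p$ we have $s<2\ell(p)$. Lemmas 1 and 8 then give $B'_p\subseteq G_p\subseteq B(p,\ell(p)/5)$, and they show that every simplex meeting $G_p$ lies in $B_p$.

Let $v=0$ on $\bigcup G_p$ and $v=g$ elsewhere. Define $K(P)_\alpha$ to be the full subcomplex of the mesh on the vertices where $v\le\alpha^2$.

**Proposition 9.** *The filtrations $K(P)$ and $\mathcal C(P)$ are $(1+O(\epsilon))$-approximate, in both ordinary and reduced homology.*

*Proof.* The set $\{v\le\alpha^2\}$ meets each simplex in a sublevel set of the affine function $g$. It therefore deformation retracts onto $K(P)_\alpha$, by moving the barycentric weight of the excluded vertices proportionally to the others.

Let $u=0$ on $\bigcup B'_p$ and $u=d_P^2$ elsewhere. Then $\{u\le\alpha^2\}$ is the union of the convex sets $\Omega\cap B(p,\max(\alpha,\ell(p)/10))$. Their nerve is $\mathcal C(P;\alpha)$. Indeed, a ball of radius $\ell(p)/10>\alpha$ meets no other, and balls with a common point have one in $\operatorname{conv}P\subset\Omega$.

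It remains to check the hypotheses of Theorem 2 for $u$, $v$ and the flow of $-\nabla h$, with $c=1+O(\epsilon)$. Consider the closed set $\Gamma=\{z\in\Omega:|\nabla h|\le\delta\ell\}$. It has three properties.

- $\Gamma\cap B_p\subseteq B'_p$, by Lemma 1.
- $|g-h|\le\epsilon h$ on $\Gamma\cap\Omega'$, because there $s\le10\delta d_P$ by (4).
- $g$ does not increase along the flow outside $\Gamma$. There $s<2|\nabla h|$, so $\langle\nabla(g|_\sigma),\nabla h\rangle\ge0$ for every $d$-simplex $\sigma$ containing the point. The Lipschitz function $g(\varphi_tz)$ thus has nonpositive derivative wherever that derivative exists.

**Hypothesis (a).** The function $u$ does not increase along the flow. A trajectory starting in $G_p$ stays there: it remains in $B_p$, and $g$ does not increase until it enters $B'_p$, which it never leaves.

For a trajectory segment that ends in some $G_p$, there is nothing to prove about $v$. Any other segment avoids all the $G_p$. Along it $v=g$, and it meets $\Gamma$ only in $\Omega'$. If it misses $\Gamma$, then $g$ does not increase. Otherwise, $g$ does not increase before the first or after the last visit to $\Gamma$, and $h$ does not increase between them. So $v$ grows by a factor of at most $(1+\epsilon)/(1-\epsilon)$.

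**Hypothesis (b).** The function $h$ is bounded on $\Omega$ and decreases at rate $|\nabla h|^2$, while $\ell$ has a positive minimum. Within a uniform time, every trajectory therefore reaches a point where $|\nabla h|\le\epsilon\ell$. This point lies in $\Gamma$. If it lies in some $B_p$, then $u=v=0$ there. Otherwise $v=g$ is within $\epsilon h$ of $h$, and $u\le h\le(1+5\epsilon/4)^2u$ by Lemma 1 and (4). ∎

### 5.2 Removing gaps between scales

The mesh wastes simplices in the empty space around a very small cluster. We avoid this by treating such clusters separately.

Call a nonempty set $Q\subseteq P$ **$\eta$-isolated** if $\operatorname{diam}Q<\eta\operatorname{dist}(Q,P\setminus Q)$. Singletons and $P$ itself always qualify. Call $P$ **gapless** if it has no other $\epsilon/2$-isolated subset.

**Lemma 10.** *There are gapless sets $P_1,\dots,P_k\subseteq P$, each with at least two points, such that $\sum|P_j|\le2|P|$ and the modules $\widetilde H_*(\mathcal C(P))$ and $\bigoplus_j\widetilde H_*(\mathcal C(P_j))$ are $(1+2\epsilon)^2$-approximate.*

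*Proof.* Two $\epsilon$-isolated sets are nested or disjoint, since otherwise each would have smaller diameter than the other. They therefore form a tree with root $P$ and singleton leaves. Represent each leaf by its point, and each inner node by the representative of one of its children. For an inner node $Q$, let $P_Q$ consist of the representatives of its children. These are the required sets, and $\sum|P_Q|\le2|P|$.

The distance between points in two different children of $Q$ is within a factor $1\pm2\epsilon$ of the distance between their representatives. Suppose $P_Q$ had a nontrivial $\epsilon/2$-isolated subset. The union of the corresponding children would then be $\epsilon$-isolated in $P$, and it would lie strictly between a child and $Q$. This is impossible, so $P_Q$ is gapless.

Let $L_\alpha=\bigcup_Q\mathcal C(P_Q;\alpha)$, with inclusion $\iota$ into $\mathcal C(P;\alpha)$. Its pieces are glued at single vertices in a tree pattern, so its reduced homology is the stated direct sum.

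Call a node small if its diameter is at most $2\epsilon\alpha$. Let $\pi$ send each point to the representative of the largest small node containing it, and put $c=1+2\epsilon$. Take $\sigma\in\mathcal C(P;\alpha)$, and let $Q$ be the smallest node containing $\sigma$. If $Q$ is small, then $\pi\sigma$ is a vertex. Otherwise each child of $Q$ that meets $\sigma$ is within $2\alpha$ of its complement and hence is small, so $\pi\sigma\subseteq P_Q$.

In both cases $\sigma\cup\pi\sigma\in\mathcal C(P;c\alpha)$. Thus $\pi$ is a simplicial map $\mathcal C(P;\alpha)\to L_{c\alpha}$, and $\iota\pi$ is contiguous to the inclusion.

On $L_\alpha$, the map $\pi$ fixes $P_Q$ whenever $Q$ is not small. The pieces within a maximal small node form a tree of full simplices, which $\pi$ collapses to that node's representative. So $\pi\iota$ is also homotopic to the inclusion. In particular, $\ker\iota_*$ dies when the scale is multiplied by $c$.

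The maps $\pi_*$ commute with the structure maps up to elements of $\ker\iota_*$. They therefore become natural after one further shift by $c$, which gives a $c^2$-approximation. ∎

### 5.3 The size of the approximation

**Proposition 11.** *If $P$ is gapless and has $n$ points, then $\int_\Omega s^{-d}\lesssim n\delta^{-\kappa_d}\ln(1/\epsilon)$.*

*Proof.* On $B_p$ we have $s\gtrsim|z-p|+\delta\ell(p)$, so each $B_p$ contributes $O(\ln(1/\epsilon))$. Cover $\Omega'$ by the nonempty pieces
$$Y=\Omega'\cap U\cap\{r\le d_P<2r\},$$
where $r\in2^{\mathbb Z}$ and $U$ is a cell of a cubical grid whose cells have diameter $r$. Choose a point $z_Y$ in each piece.

**Local nets.** Order $P$ so that each point is farthest from its predecessors. Call that distance its insertion radius, which is infinite for the first point. The points with insertion radius greater than $t$ come within $t$ of every point of $P$. Let $P_Y$ consist of the points in $B(z_Y,20r)$ with insertion radius greater than $a\epsilon r$, where $a=a(d)\le1$ is a small constant.

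We claim that $|P_Y|\ge2$. Let $p\in N(z_Y)$ and $Q=P\cap B(p,8r)$. Since $\ell(p)<8r$, the set $Q$ has at least two points. If $Q=P$, then $\operatorname{diam}Q\gtrsim\operatorname{diam}\Omega\ge r$. If not, gaplessness gives a point outside $Q$ within $2\operatorname{diam}Q/\epsilon$ of $Q$, so $8r\le(1+2/\epsilon)\operatorname{diam}Q$. In either case $\operatorname{diam}Q>2a\epsilon r$ when $a$ is small enough. The two ends of a diameter of $Q$ then have distinct nearest net points, both in $P_Y$.

At most one point of $P_Y$ has insertion radius above $40r$. Hence at least half of its points have insertion radius in $(a\epsilon r,40r]$. A given point can do so for $O(\ln(1/\epsilon))$ values of $r$, and for $O(1)$ cells at each value. Therefore
$$\sum_Y|P_Y|\lesssim n\ln(1/\epsilon). \tag{5}$$

**Comparison of gradients.** Let $h_Y$ be the function $h$ built from $P_Y$. On $B(z_Y,7r)$ we have $d_P\le d_{P_Y}\le d_P+\epsilon r$. For $z\in B(z_Y,2r)$, the maximizers defining $h(z)$ and $h_Y(z)$ both lie in that ball, by Lemma 1. So $|h-h_Y|\lesssim\epsilon r^2$ on $B(z_Y,2r)$.

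The gradient of $h-h_Y$ is 8-Lipschitz. Taylor's formula with step $\delta r$ now gives $|\nabla h-\nabla h_Y|\lesssim\delta r$ on $Y$.

**Volume.** For $\delta\le\tau\le16$ we claim that
$$\operatorname{vol}\{z\in Y:|\nabla h(z)|\le\tau r\}\lesssim|P_Y|\,\tau^{-\kappa_d}(\tau r)^d. \tag{6}$$
This is trivial when $\tau$ exceeds a small constant. Otherwise, apply Lemma 1 to $P_Y$. It shows that each $z$ in the set lies within $O(\tau r)$ of a point that is $O(\tau r)$-critical for $P_Y$ and has distance at least $r/2$ from $P_Y$.

Rescale $B(z_Y,20r)$ to the unit ball, and apply Theorem 7, with a constant multiple of $\tau$ in place of $\delta$, to a maximal separated set of these points. The set in (6) is then covered by $O(|P_Y|\tau^{-\kappa_d})$ balls of radius $O(\tau r)$, as claimed.

On $Y$ we have $s\ge|\nabla h|+\delta r$ and $|\nabla h|\le8r$. Summing (6) over $\tau=\delta,2\delta,4\delta,\dots$ and using $\kappa_d>0$ gives $\int_Ys^{-d}\lesssim|P_Y|\delta^{-\kappa_d}$. Now apply (5). ∎

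**Theorem 12.** *Let $d\ge3$ and $0<\epsilon\le1/2$. For every set $P$ of $n$ points in $\mathbb R^d$, there is a filtration of size*
$$O\big(n\,\epsilon^{-\kappa_d/2}\ln(1/\epsilon)\big)$$
*that is $(1+\epsilon)$-approximate to the Čech filtration of $P$.*

*Proof.* Assume $n\ge2$, and run the construction with $\epsilon/C$ in place of $\epsilon$, for a large constant $C$. Take the sets $P_j$ of Lemma 10, and form the wedge of the filtrations $K(P_j)$ at vertices present at scale zero.

By Proposition 9 and Lemma 10, its reduced homology is $(1+\epsilon)$-approximate to that of $\mathcal C(P)$. Passing to ordinary homology adds the bar $[0,\infty)$ on both sides. The size bound follows from Lemma 8, Proposition 11 and $\sum|P_j|\le2n$. ∎

## 6 Example point clouds

We now show that most of the exponent in Theorem 12 is necessary. In this section $\epsilon$ is small in terms of $d$, and $n\ge C\epsilon^{-\sqrt d/2}$ for a large constant $C=C(d)$.

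If points $q_i$ lie in a ball of radius $\alpha$ and $\mu$ is a probability vector, then $\alpha^2$ is at least the variance:
$$\alpha^2\ge\sum_i\mu_i|q_i|^2-\Big|\sum_i\mu_iq_i\Big|^2=\sum_{i<j}\mu_i\mu_j|q_i-q_j|^2. \tag{7}$$

### 6.1 Orthogonal spheres

**Proposition 13.** *For $d\ge4$ there are $n$ points in $\mathbb R^d$ for which every $(1+\epsilon)$-approximation of the Čech filtration has*
$$\Omega\big(n\,\epsilon^{-(d+1-\lceil2\sqrt d\rceil)/2}\big)$$
*simplices at a single scale. This also holds for sequences of complexes connected by arbitrary simplicial maps.*

*Proof.* Put $k=\lceil2\sqrt d\rceil$ and $r=\lfloor k/2\rfloor$. Then $2r\le d\le\lfloor k^2/4\rfloor=r(k-r)$. So $\mathbb R^d$ splits into $r$ orthogonal subspaces of dimensions $d_i\in[2,k-r]$. Let $\beta=8r\sqrt\epsilon$. On the unit sphere of the $i$th subspace, choose a $\beta$-separated set $Q_i$ with $|Q_i|\asymp\beta^{1-d_i}$. Let $Q=\bigcup Q_i$.

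Call a simplex transversal if it has exactly one vertex in each $Q_i$. Such simplices appear at scale $\alpha_0=\sqrt{1-1/r}$. They generate the join $Q_1*\dots*Q_r$, whose space of $(r-1)$-cycles has dimension $\prod(|Q_i|-1)\asymp\beta^{r-d}$.

An $r$-simplex containing a transversal simplex has two vertices $q,q'$ in the same $Q_i$. Give each of these weight $1/(2r)$, and give the other vertices weight $1/r$. By (7), its squared radius is at least
$$\alpha_0^2+\frac{|q-q'|^2}{4r^2}\ge\alpha_0^2+16\epsilon>(1+\epsilon)^4\alpha_0^2 .$$
Transversal simplices are thus still maximal at scale $(1+\epsilon)^2\alpha_0$, so no nonzero $(r-1)$-cycle of the join bounds there.

We have $|Q|\lesssim\beta^{1-k+r}\lesssim\epsilon^{-\sqrt d/2}$. Take $\lfloor n/|Q|\rfloor$ distant copies of $Q$, and add distant single points to reach $n$. The map on $H_{r-1}$ from scale $\alpha_0$ to scale $(1+\epsilon)^2\alpha_0$ then has rank $\gtrsim n\beta^{-(d+1-k)}$. It factors through the homology of any approximation at scale $(1+\epsilon)\alpha_0$. ∎

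### 6.2 Two linked circles

**Proposition 14.** *There are $n$ points in $\mathbb R^3$ for which every filtration that $(1+\epsilon)$-approximates the Čech filtration has size $\Omega(n\epsilon^{-1/3})$.*

*Proof.* Let $\beta=32\sqrt\epsilon$ and $w=(\beta/8)^{1/3}$. For $s,t\in\beta\mathbb Z\cap[0,w]$ take the points
$$p_s=(\cos s,\sin s,0),\qquad q_t=(1-\cos t,0,\sin t).$$
Each arc carries $m\asymp\epsilon^{-1/3}$ points. On $[0,w]^2$ the function
$$F(s,t)=|p_s-q_t|^2=1+2(1-\cos s)(1-\cos t)$$
is at most 2, and its partial derivatives are bounded by $w^3=\beta/8$.

The edge $p_sq_t$ has squared radius $F(s,t)/4$. Apply (7) with weights $\frac14,\frac14,\frac12$ to a triangle $p_sp_{s'}q_t$. Its squared radius is at least
$$\frac{F(s,t)}4-\frac{\beta|s-s'|}{64}+\frac{|s-s'|^2}{32}\ \ge\ \frac{F(s,t)}4+\frac{\beta^2}{64}\ >\ (1+\epsilon)^4\,\frac{F(s,t)}4 .$$
The same holds for triangles $p_sq_tq_{t'}$.

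Insert the simplices one at a time, in an order compatible with the filtration. At most $2m-1$ of the $m^2$ edges $p_sq_t$ merge components, and each of the others creates a bar in degree 1. That bar cannot end before some triangle containing the edge has appeared. So at least $(m-1)^2$ bars $[b,b')$ satisfy $b'>(1+\epsilon)^2b$.

Distant copies of this configuration give $\Omega(nm)$ such bars on $n$ points. By stability, any approximation has at least as many bars, and each of its bars is created by a different simplex. ∎

Combining the examples with Theorem 12 gives the following.

**Corollary 15.** *Let $e_d$ be the infimum of the exponents $e$ such that, for all $n$ and all $\epsilon\le1/2$, the Čech filtration of any $n$ points in $\mathbb R^d$ has a $(1+\epsilon)$-approximating filtration of size $O(n\epsilon^{-e})$. Then*
$$\frac d2-\sqrt d\ \le\ e_d\ \le\ \frac d2-\sqrt d+\frac52\big(d^{1/4}\sqrt{\ln d}+1\big).$$
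*Moreover, $\frac13\le e_3\le\frac12$ and $\frac12\le e_4\le\frac34$.*

## 7 Conclusions and future work

We have determined the first two asymptotic terms of the exponent that governs the size of Čech approximations. The term $d/2$ comes from second-order interpolation. The term $\sqrt d$ comes from balancing the volume that an almost critical point occupies against the number of input points needed to locate it. By stability, the bound of Theorem 12 also holds for the number of Čech bars whose ratio of death to birth exceeds $1+\epsilon$.

The exact value of $e_d$ remains open in every fixed dimension $d\ge3$. The constants in the entropy argument have not been optimized, and as written its bound overtakes the first term of $\kappa_d$ only when $d$ is in the thousands.

Our results concern size. Evaluating $h$ and $\nabla h$ amounts to a convex quadratic program in $d+1$ variables, but we have not analyzed the running time of the whole construction or implemented it. It would be useful to know whether the filtration can be built in time nearly proportional to its size.
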